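\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Hyperbolic Anderson model: a short proof]
{A short proof of the solvability criterion for the hyperbolic Anderson model in the Skorohod setting}
\author{Claude}
\date{Autonomous unpublished manuscript}


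\begin{abstract}
Chen, Deya, Song and Tindel determined when the wave equation in dimension $d\le 3$, with a multiplicative Gaussian noise fractional in time and homogeneous in space, has a mild Skorohod solution. We give a short and self-contained proof of their theorem. The solution is built by iteration in an exponentially weighted supremum norm, using one comparison inequality and one integral estimate on the real line.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a noise that is white in time, stochastic wave equations are solved by a Picard iteration in which a single estimate is applied repeatedly. For a noise that is correlated in time, the usual approach is to write down the kernels of the Wiener chaos expansion and to bound the resulting multiple integrals. This note shows that a one-step estimate suffices in the second situation too, and that it reaches the optimal condition on the noise.

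Let $d\in\{1,2,3\}$. The equation under study is the hyperbolic Anderson model
\begin{equation}\label{e:swe}
\begin{cases}
\partial_t^2 u(t,x)=\Delta u(t,x)+u(t,x)\,\dot W(t,x), & t>0,\ x\in\R^d,\\[2pt]
u(0,x)=u_0(x),\qquad \partial_t u(0,x)=u_1(x),
\end{cases}
\end{equation}
where $\dot W$ is a centered Gaussian noise such that
\begin{equation}\label{e:cov}
\E[\dot W(s,x)\dot W(t,y)]=|s-t|^{-\alpha_0}\gamma(x-y).
\end{equation}
Here $\alpha_0\in[0,1)$, and $\gamma$ is non-negative and non-negative definite, with spectral measure $\mu$. We allow $\gamma$ to be a measure, so that spatial white noise is included. Our aim is to prove the following result, whose precise form is Theorem~\ref{thm:main}.

\begin{theorem}[Chen, Deya, Song and Tindel \cite{CDST}]\label{thm:intro}
Suppose that the solution $w$ of the free wave equation with data $(u_0,u_1)$ is bounded on bounded time intervals. If $\alpha_0\in[0,1)$ and
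\begin{equation}\label{e:condition}
\int_{\R^d}\frac{\mu(d\xi)}{(1+|\xi|^2)^{(3-\alpha_0)/2}}<\infty,
\end{equation}
then \eqref{e:swe} has a unique mild Skorohod solution. If $\alpha_0\in(0,1)$ and $w$ is bounded below by a positive constant, then \eqref{e:condition} is also necessary for a solution to exist.
\end{theorem}

\begin{remark}
If $\gamma\neq0$ is homogeneous of degree $-\alpha<0$, then $\mu(\{|\xi|\le r\})$ is proportional to $r^\alpha$. Summing over dyadic shells turns \eqref{e:condition} into $\alpha_0+\alpha<3$, as in \cite[Corollary 1.3]{CDST}.
\end{remark}

The optimality of \eqref{e:condition} for $\alpha_0=0$ was left open in \cite[Remark 3.4]{CDST}. Our proof shows at no extra cost that the condition is not necessary in that case.

\begin{corollary}\label{cor:static}
Let $d=3$ and $\alpha_0=0$, and let $w$ be bounded on bounded time intervals. If $\gamma$ has no atom at the origin, then \eqref{e:swe} has a unique mild Skorohod solution. This applies to some integrable functions $\gamma$ for which \eqref{e:condition} fails.
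\end{corollary}

The earlier work closest to this note is the following.

\begin{enumerate}[wide, labelwidth=!, labelindent=0pt, label={(\roman*)}]
\setlength\itemsep{.05in}

\item For noise that is white in time, Dalang \cite{Dalang} solved the equation under the condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. Balan \cite{Balan} and Balan and Song \cite{BS} obtained Skorohod solutions under the same condition for noise that is colored in time.

\item Condition \eqref{e:condition} was found by Balan and Tudor \cite{BT}, who proved that it is necessary and sufficient for the equation with \emph{additive} noise when $\alpha_0\in(0,1)$. This is the source of the necessity in Theorem~\ref{thm:intro}.

\item Balan, Chen and Chen \cite{BCC} treated time-independent noise with a scaling property by a Laplace transform method. For white noise in dimension $3$, they showed that the second moment explodes in finite time.

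\item To our knowledge, the only existing proof of Theorem~\ref{thm:intro} is that of \cite{CDST}, which builds on \cite{BCC,Chen}. It takes the Laplace transform of the squared norm of the $n$-th chaos kernel, and doubles the time variable by means of two exponential times. It then computes a Fourier transform in $n(d+1)$ variables, decouples these variables by a maximum principle, and returns to a fixed time by monotonicity.

\item The recent papers \cite{BCW,WXZ} quote the theorem and address other questions in dimension one. The first concerns exact moment asymptotics. The second concerns time-independent noises whose covariance is not non-negative, which our method does not reach.
\end{enumerate}

Our argument uses none of the steps listed in (iv), and no kernel in several variables appears in it. Let $G$ be the wave kernel, let $K_p=e^{-pt}G$, and let $\|\cdot\|_\Lambda$ be the norm associated with the noise. Sufficiency comes from two facts.
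\begin{itemize}
\item In the norm $\sup_{t,x}e^{-pt}\|u(t,x)\|_{L^2(\Omega)}$, the stochastic convolution maps the $n$-th chaos to the next one with norm at most $\sqrt{n+1}\,\|K_p\|_\Lambda$. This is because $G$ and the covariance are non-negative.
\item Under \eqref{e:condition}, $p\|K_p\|_\Lambda^2\to0$ as $p\to\infty$.
\end{itemize}
The $n$-th chaos of the solution is therefore bounded by a constant times $e^{pt}\sqrt{n!}\,\|K_p\|_\Lambda^n$, and the choice $p=n$ makes these bounds summable.

Several ingredients are borrowed. The choice $p=n$ comes from \cite{CDST}, and so does the second fact, which is Lemma 3.7 there; we prove it more briefly and for all $\alpha_0$ at once. Our comparison inequality, Lemma~\ref{lem:comparison}, is a space-time version of the bound behind Dalang's extension of the stochastic integral \cite{Dalang}. Exponential weights go back to Bielecki \cite{Bielecki}, and were used for noise that is white in time in \cite{FK,CK}. The simplification comes from applying these last two tools directly to the Skorohod integral, one chaos at a time.

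Section~\ref{sec:pre} fixes the framework and contains the comparison inequality. Section~\ref{sec:proof} proves necessity, then sufficiency, and finally Corollary~\ref{cor:static}. The only probabilistic results we quote are the textbook properties of the Skorohod integral listed in Section~\ref{sec:noise}. The letters $c$ and $C$ denote positive constants that may vary from line to line.

\section{Preliminaries}\label{sec:pre}

We first describe the noise and its Skorohod integral, and then say what is meant by a solution of \eqref{e:swe}.

\subsection{The noise and the Skorohod integral}\label{sec:noise}

The following assumption is in force throughout.

\begin{hypothesis}\label{H:noise}
We have $\alpha_0\in[0,1)$. Both $\gamma$ and $\mu$ are non-negative tempered measures on $\R^d$, and $\gamma=\int e^{i\xi\cdot x}\mu(d\xi)$ in the sense of distributions.
\end{hypothesis}

Similarly $|t|^{-\alpha_0}=\int e^{i\lambda t}\nu(d\lambda)$, where $\nu(d\lambda)=c_{\alpha_0}|\lambda|^{\alpha_0-1}d\lambda$ if $\alpha_0>0$, and $\nu$ is the unit mass at $0$ if $\alpha_0=0$. Set $\Lambda=\nu\otimes\mu$. We write $z=(t,x)$ and $\zeta=(\lambda,\xi)$ for points of $\R^{1+d}$, and $\wh\varphi(\zeta)=\int e^{-i\zeta\cdot z}\varphi(z)\,dz$.

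Let $\cH$ be the completion of $C_c^\infty((0,\infty)\times\R^d)$ for the norm $\|\wh\varphi\|_{L^2(\Lambda)}$. The noise is an isonormal Gaussian process $W$ over $\cH$, and we assume that it generates the $\sigma$-field of $\Omega$. Its completed natural filtration in time is $(\cF_t)_{t\ge0}$. The norm of $L^2(\Omega)$ is written $\|\cdot\|_2$. The projection onto the $n$-th Wiener chaos, in $L^2(\Omega)$ or in $L^2(\Omega;\cH)$, is written $J_n$.

The Skorohod integral $\delta$ is the adjoint of the Malliavin derivative, hence a closed operator from $L^2(\Omega;\cH)$ to $L^2(\Omega)$. It has the following properties; see \cite[Section 1.3, in particular Proposition 1.3.7]{Nualart}.
\begin{enumerate}[label={(\alph*)}]
\item\label{d:bound} If $v=J_nv$, then $v\in\Dom\delta$ and $\|\delta(v)\|_2\le\sqrt{n+1}\,\|v\|_{L^2(\Omega;\cH)}$.
\item\label{d:shift} If $v\in\Dom\delta$, then $\E[\delta(v)]=0$ and $J_{n+1}\delta(v)=\delta(J_nv)$ for all $n\ge0$.
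\item\label{d:adapted} If $v\in\Dom\delta$ is $\cF_t$-measurable and carried by $[0,t]\times\R^d$, then $\delta(v)$ is $\cF_t$-measurable.
\end{enumerate}

The wave kernel is a measure when $d=3$, so our integrands will be random measures. Let $m$ be a finite non-negative measure on $\R^{1+d}$, and let $F:\R^{1+d}\to L^2(\Omega)$ be Borel with $\int\|F\|_2\,dm<\infty$. We set
\[
\wh{Fm}(\zeta)=\int e^{-i\zeta\cdot z}F(z)\,m(dz),
\qquad
\|Fm\|_\Lambda^2=\int\E\big[|\wh{Fm}(\zeta)|^2\big]\,\Lambda(d\zeta)\in[0,\infty].
\]
Taking $F=1$ defines $\|m\|_\Lambda$. If $m$ has compact support in $\R_+\times\R^d$ and $\|Fm\|_\Lambda<\infty$, then $Fm$ is an element of $L^2(\Omega;\cH)$ with norm $\|Fm\|_\Lambda$. Indeed, it is the limit of its mollifications, by dominated convergence in Fourier variables. Since bounded operators commute with Bochner integrals, we also have $J_n(Fm)=(J_nF)m$.

The next lemma is the only place where the sign of the covariance matters.

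\begin{lemma}\label{lem:comparison}
If $m'$ is a finite measure such that $\|F(z)\|_2\,m(dz)\le m'(dz)$, then $\|Fm\|_\Lambda\le\|m'\|_\Lambda$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $\Gamma_\varepsilon(z)=\int e^{i\zeta\cdot z}e^{-\varepsilon|\zeta|^2}\Lambda(d\zeta)$. This bounded even function is the convolution of $|t|^{-\alpha_0}dt\,\gamma(dx)$ with a Gaussian density, so it is non-negative. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
\int\E\big[|\wh{Fm}|^2\big]\,e^{-\varepsilon|\zeta|^2}\Lambda(d\zeta)
&=\iint\E[F(z)F(z')]\,\Gamma_\varepsilon(z-z')\,m(dz)\,m(dz')\\
&\le\iint\Gamma_\varepsilon(z-z')\,m'(dz)\,m'(dz')
=\int|\wh{m'}|^2\,e^{-\varepsilon|\zeta|^2}\Lambda(d\zeta).
\end{align*}
Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

\subsection{Mild Skorohod solutions}

For $d\le3$, the wave kernel $G_t$ is a non-negative measure of mass $t$, carried by $\{|x|\le t\}$, with spatial Fourier transform $\sin(t|\xi|)/|\xi|$. Let $G(ds,dy)=G_s(dy)\,ds$ on $\R_+\times\R^d$. For $z=(t,x)$, let $G^z$ be the image of $\1_{\{s\le t\}}G$ under the reflection $z'\mapsto z-z'$. In the usual notation,
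\[
G^z(ds,dy)=\1_{[0,t]}(s)\,G_{t-s}(x-y)\,ds\,dy .
\]
Such a reflection does not change the modulus of the Fourier transform of a measure, so it preserves $\|\cdot\|_\Lambda$.

The initial data enter only through the free solution $w(t,\cdot)=\partial_t(G_t*u_0)+G_t*u_1$.

\begin{definition}\label{def:solution}
A mild Skorohod solution of \eqref{e:swe} is an adapted Borel map $u:\R_+\times\R^d\to L^2(\Omega)$ such that, for every $z$, the random measure $uG^z$ is defined, belongs to $\Dom\delta$, and satisfies
\begin{equation}\label{e:mild}
u(z)=w(z)+\delta(uG^z).
\end{equation}
\end{definition}

For existence we shall assume that $w$ is Borel and that
\begin{equation}\label{e:w}
M_T:=\sup_{t\le T,\ x\in\R^d}|w(t,x)|<\infty\quad\text{for all }T>0.
\end{equation}

\begin{remark}
The data considered in \cite{CDST} satisfy \eqref{e:w}. There $u_1$ is bounded, so $|G_t*u_1|\le t\|u_1\|_\infty$. If $d=1$, then $u_0$ is bounded and $\partial_t(G_t*u_0)(x)=\frac12(u_0(x+t)+u_0(x-t))$. If $d=2,3$, then $\wh u_0$ is integrable and $\partial_t(G_t*u_0)$ has Fourier transform $\cos(t|\xi|)\wh u_0(\xi)$. Constant data satisfy \eqref{e:w} as well.
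\end{remark}

\section{Existence and uniqueness of the Skorohod solution}\label{sec:proof}

Here is the precise form of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$ and assume Hypothesis~\ref{H:noise}.
\begin{enumerate}[wide, labelwidth=!, labelindent=0pt, label=\textnormal{(\roman*)}]
\setlength\itemsep{.05in}
\item If \eqref{e:condition} and \eqref{e:w} hold, then \eqref{e:swe} has a unique mild Skorohod solution.
\item Let $\alpha_0\in(0,1)$. Suppose that $w\ge0$, and that $w\ge a_0>0$ on $[t_0,t_1]\times\R^d$ for some $0\le t_0<t_1$. If \eqref{e:swe} has a mild Skorohod solution, then \eqref{e:condition} holds.
\end{enumerate}
\end{theorem}

In the computations below, $\rho$ stands for $|\xi|$.

\subsection{Necessity of the condition}

As in \cite{CDST}, we examine the first chaos at frequencies close to the cone $\lambda=\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textnormal{(ii)}]
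Let $u$ be a solution, $z=(t_1,0)$ and $\tau=t_1-t_0$. By \ref{d:shift} we have $\E[u]=w$, so $wG^z=J_0(uG^z)$ belongs to $\cH$. This measure dominates the reflection of $a_0m$, where $m=\1_{\{s\le\tau\}}G$. Hence $\|m\|_\Lambda<\infty$ by Lemma~\ref{lem:comparison}.

Let $\rho\ge1/\tau$ and $\rho<\lambda\le\rho+1/\tau$. Keeping only the imaginary part of $\wh m$, and using $\sin\theta\ge\frac56\theta$ on $[0,1]$, we get
\[
\rho\,|\wh m(\lambda,\xi)|\ge\int_0^\tau\sin(\lambda s)\sin(\rho s)\,ds
=\frac{\sin((\lambda-\rho)\tau)}{2(\lambda-\rho)}-\frac{\sin((\lambda+\rho)\tau)}{2(\lambda+\rho)}
\ge\frac{5\tau}{12}-\frac\tau4=\frac\tau6 .
\]
This interval of values of $\lambda$ has $\nu$-measure at least $c_{\alpha_0}\tau^{-1}(2\rho)^{\alpha_0-1}$. Therefore
\[
c\,\tau\int_{\{|\xi|\ge1/\tau\}}|\xi|^{\alpha_0-3}\mu(d\xi)\le\|m\|_\Lambda^2<\infty .
\]
Since $\mu$ is finite on balls, \eqref{e:condition} follows.
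\end{proof}

\subsection{Bound for the damped wave kernel}

For $p\ge1$, let $K_p(ds,dy)=e^{-ps}G(ds,dy)$, which is a finite non-negative measure.

\begin{lemma}\label{lem:kernel}
There is a constant $C$, depending only on $\alpha_0$, such that for all $p\ge1$,
\[
p\,\|K_p\|_\Lambda^2\le C\int_{\R^d}\frac{\mu(d\xi)}{(p^2+|\xi|^2)^{(3-\alpha_0)/2}} .
\]
In particular, by dominated convergence, \eqref{e:condition} implies
\begin{equation}\label{e:small}
\|K_p\|_\Lambda<\infty\ \text{ for all }p\ge1,
\qquad\text{and}\qquad
\lim_{p\to\infty}p\,\|K_p\|_\Lambda^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi$, and put $b=\rho+ip$ and $R=|b|\ge p$. Then
\begin{equation}\label{e:resolvent}
|\wh K_p(\lambda,\xi)|=\Big|\int_0^\infty e^{-(p+i\lambda)s}\,\frac{\sin(\rho s)}{\rho}\,ds\Big|
=\frac1{|(p+i\lambda)^2+\rho^2|}=\frac1{|b-\lambda|\,|b+\lambda|}.
\end{equation}
We integrate the square of this even function of $\lambda$ against $\nu$.

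On $\{|\lambda|\le R/2\}$, both $|b-\lambda|$ and $|b+\lambda|$ are at least $R/2$, and $\nu$ has mass $CR^{\alpha_0}$. This region contributes at most $CR^{\alpha_0-4}\le CR^{\alpha_0-3}/p$.

On $\{\lambda>R/2\}$, we have $|b+\lambda|\ge R$ and $\nu(d\lambda)\le CR^{\alpha_0-1}d\lambda$. As $\int_\R|b-\lambda|^{-2}d\lambda=\pi/p$, this region and its mirror image also contribute at most $CR^{\alpha_0-3}/p$.

Integration against $\mu(d\xi)$ gives the lemma.
\end{proof}

\subsection{Sufficiency of the condition}\label{sec:sufficiency}

From now on, \eqref{e:condition} is used only through \eqref{e:small}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textnormal{(i)}]
Let $T>0$ be arbitrary. For a random field $v$ and $p\ge1$, set
\[
[v]_p=\sup_{t\le T,\ x\in\R^d}e^{-pt}\|v(t,x)\|_2 .
\]

\smallskip
\noindent\textit{Step 1: The one-step estimate.}
Let $v$ be Borel with $[v]_p<\infty$, and let $z=(t,x)$ with $t\le T$. For $s\le t$ we have $\|v(s,y)\|_2\le e^{pt}[v]_p\,e^{-p(t-s)}$. The measure $e^{-p(t-s)}G^z(ds,dy)$ is dominated by the reflection of $K_p$. Lemma~\ref{lem:comparison} thus gives
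\begin{equation}\label{e:step}
\|vG^z\|_\Lambda\le e^{pt}\,\|K_p\|_\Lambda\,[v]_p .
\end{equation}

\smallskip
\noindent\textit{Step 2: Iteration.}
Define $U_0=w$ and $U_{n+1}(z)=\delta(U_nG^z)$. Suppose that $U_n$ is Borel and adapted, takes its values in the $n$-th chaos, and has $[U_n]_p<\infty$. By \eqref{e:step} and \ref{d:bound}, $U_{n+1}$ is well defined and
\[
[U_{n+1}]_p\le\sqrt{n+1}\,\|K_p\|_\Lambda\,[U_n]_p .
\]
It lies in the next chaos by \ref{d:shift} and is adapted by \ref{d:adapted}. It is Borel because $\wh{U_nG^z}(\zeta)$ is jointly Borel in $(z,\zeta)$ and $\delta$ is bounded on each chaos. By induction,
\[
[U_n]_p\le M_T\sqrt{n!}\,\|K_p\|_\Lambda^n\qquad\text{for all }n\ge0,\ p\ge1 .
\]
For $n\ge1$, we take $p=n$ and use $n!\le n^n$ to obtain
\begin{equation}\label{e:chaos}
\sup_{t\le T,\ x\in\R^d}\|U_n(t,x)\|_2\le M_T\Big(e^{2T}\,n\|K_n\|_\Lambda^2\Big)^{n/2}.
\end{equation}
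By \eqref{e:small}, the right-hand side is at most $M_T2^{-n}$ for all large $n$.

\smallskip
\noindent\textit{Step 3: Existence.}
By \eqref{e:chaos}, the sums $S_N=U_0+\dots+U_N$ converge in $L^2(\Omega)$, uniformly on every strip $[0,T]\times\R^d$, to an adapted Borel field $u$. Applying \eqref{e:step} to $u-S_N$ shows that $S_NG^z\to uG^z$ in $L^2(\Omega;\cH)$. Moreover,
\[
\delta(S_NG^z)=S_{N+1}(z)-w(z)\longrightarrow u(z)-w(z)\quad\text{in }L^2(\Omega).
\]
Since $\delta$ is closed, $uG^z\in\Dom\delta$ and \eqref{e:mild} holds.

\smallskip
\noindent\textit{Step 4: Uniqueness.}
Let $u$ be any solution. Projecting \eqref{e:mild} with the help of \ref{d:shift} gives $J_0u=w$ and $J_{n+1}u(z)=\delta\big((J_nu)G^z\big)$. Hence $J_nu=U_n$ for all $n$, which determines $u$.
\end{proof}

\begin{remark}
Unfolding the recursion identifies $U_n(t,x)$ with the multiple integral $I_n(f_n^w(\cdot,t,x))$ of \cite{CDST}. So \eqref{e:chaos} also proves the theorem in the form used there, namely $\sum_n n!\,\|f_n^w(\cdot,t,x)\|^2_{\cH^{\otimes n}}<\infty$.
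\end{remark}

\subsection{Proof of Corollary~\ref{cor:static}}

It is enough to check \eqref{e:small}. On $\R^3$, the Fourier transform of $e^{-p|x|}$ is $8\pi p\,(p^2+|\xi|^2)^{-2}$. The function $e^{-p|x|}$ is a positive mixture of Gaussians, so Parseval's identity applies to it by Tonelli's theorem. Using \eqref{e:resolvent} at $\lambda=0$, we find
\[
p\,\|K_p\|_\Lambda^2=\int_{\R^3}\frac{p\,\mu(d\xi)}{(p^2+|\xi|^2)^2}
=\frac1{8\pi}\int_{\R^3}e^{-p|x|}\,\gamma(dx).
\]
The last expression is finite because $\gamma$ is tempered, and it tends to $\gamma(\{0\})/(8\pi)=0$ as $p\to\infty$.

For the final assertion, take $\gamma=\sum_{k\ge1}k^{-2}q_k$, where $q_k$ is the centered Gaussian density with covariance matrix $4^{-k}I$. Then $\gamma$ is integrable, and $\mu(d\xi)\ge c\sum_kk^{-2}\1_{\{|\xi|\le2^k\}}\,d\xi$. The integral in \eqref{e:condition} is therefore at least $c\sum_kk^{-2}\cdot k=\infty$. \qed

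\end{document}
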